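\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sign}{sign}

\title{A short construction of H\"older vector fields\\ tangent to many foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonatti and Franks that a
H\"older vector field on the plane can be tangent to a continuous family
of distinct foliations. The leaves are given by an explicit series and
are $C^\infty$, and the H\"older bound comes from a one-line identity.
From this example we deduce their second theorem, on two foliations
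tangent to the same field and topologically transverse on a dense set.
Here too the field is H\"older and the leaves are $C^\infty$, which
answers two questions they left open.
\end{abstract}

\section{Introduction}

By the uniqueness theorem for differential equations, a Lipschitz vector
field without zeros is tangent to exactly one foliation. For H\"older
fields the uniqueness theorem fails: both $y=x^3$ and $y=0$ solve
$y'=3|y|^{2/3}$. This equation still has only one tangent foliation,
formed by the horizontal translates of the cubic. Bonatti and Franks
\cite{BF} showed that a H\"older field can have a continuum of them. Our
purpose is to give a short proof of their result, in the following form.

\begin{theorem}\label{t.many}
There is a $\frac12$-H\"older vector field $X$ on $\R^2$, without zeros,
which is tangent to every member of a continuous family $\F_t$,
$t\in[0,1]$, of pairwise distinct foliations. Each $\F_t$ is the image
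of the foliation by horizontal lines under a homeomorphism of class
$C^\infty$, and its leaves are graphs of $C^\infty$ functions from $\R$
to $\R$.
\end{theorem}

This gives \cite[Theorem 1.1]{BF}, where the leaves are $C^r$ with $r$
finite, for all $r$ at once. As in that paper, the foliations are $C^1$
in the sense of having $C^1$ leaves and a continuous tangent field. In
no such example can the charts be $C^1$ diffeomorphisms. The transverse
coordinate of such a chart would be constant along every integral curve
of $X$, and the tangent foliation would be unique.

\begin{theorem}\label{t.transverse}
There are a $\frac12$-H\"older unit vector field $X$ on $\R^2$, two
foliations $\F$ and $\G$ by graphs of $C^\infty$ functions, both tangent
to $X$, and a dense set $\mathcal E\subset\R^2$ with the following
property. For each $p\in\mathcal E$, the leaves of $\F$ and $\G$ through
$p$ meet only at $p$, and are topologically transverse there, each
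passing from one side of the other to the opposite side.
\end{theorem}

Bonatti and Franks obtained a dense set of topologically transverse
crossings for a continuous field, by a separate construction
\cite[Theorem 1.2]{BF}. They asked whether the field could be H\"older
and whether the leaves could be arbitrarily smooth.
Theorem~\ref{t.transverse} answers both questions.

The interest of such examples comes from partially hyperbolic dynamics,
where the central bundle is in general only H\"older and one would like
to know whether it determines a foliation. It was in this connection
that Wilkinson asked whether a continuous planar field can be tangent to
two foliations; see \cite{BF}.

The picture behind Theorem~\ref{t.many} is not new. If an increasing
graph has a Cantor set of flat points, the arcs between them can be slid
apart horizontally without changing the slope at any height. This is the
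idea of \cite{BF}. It appears earlier in work of Beck \cite{Be} and of
DiPerna and Lions \cite[\S IV.1]{DL}, who obtain $W^{1,p}_{\rm loc}$,
hence locally H\"older, fields with infinitely many flows. The flows of
a scalar autonomous equation are classified in \cite{DN,BMN}, and
\cite{DN} also has examples in higher dimensions with a dense set of
branch points.

The proofs in \cite{BF,DL} start from one function and reparametrize it
by means of a Cantor function. The regularity of the new curves must
then be checked at the points of the Cantor set. The regularity of the
field needs a second argument: growth estimates across the gaps in
\cite{BF}, and a Sobolev estimate for a suitably chosen function in
\cite{DL}. We need neither argument. We write each curve directly as a
sum of smooth steps, placed by Denjoy's device of blowing up a countable
set into intervals, so that smoothness is termwise differentiation. The
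H\"older bound follows from $(g'^2)'=2g''g'$, and holds for any
increasing homeomorphism $g$ of class $C^2$ with bounded second
derivative.

Section~\ref{s.many} is the complete proof of Theorem~\ref{t.many}. In
Section~\ref{s.transverse} we obtain Theorem~\ref{t.transverse} by
inserting thin copies of that example into a dense sequence of flow
boxes.

\section{The construction for Theorem~\ref{t.many}}\label{s.many}

Let $q_1,q_2,\dots$ enumerate the rationals in $(0,1)$. For $t\in[0,1]$,
the function
\[
A_t(s)=ts+\sum_{q_m<s}2^{-m},\qquad 0\le s\le 1,
\]
increases strictly from $0$ to $1+t$. Its only discontinuities are at
the $q_n$, where it jumps over the intervals
$I^t_n=(A_t(q_n),\,A_t(q_n)+2^{-n})$. These intervals are disjoint and
lie in the same order as the $q_n$. Their union is dense in $[0,1+t]$,
since one of them lies between any two values of $A_t$.

We put a smooth step on each interval. Fix a $C^\infty$ function $S$
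with $S=0$ on $(-\infty,0]$, $S=1$ on $[1,\infty)$ and $S'>0$ on
$(0,1)$, and set
\[
g_t(x)=\sum_{n\ge1}2^{-n^2}\,S\bigl(2^n(x-A_t(q_n))\bigr),
\qquad 0\le x\le 1+t.
\]
The $k$th derivative of the $n$th term is $O(2^{kn-n^2})$, uniformly in
$x$ and $t$. So the series defines a $C^\infty$ function on $\R$,
depending continuously on $t$, which equals $0$ for $x\le0$ and
$H=\sum 2^{-n^2}$ for $x\ge1+t$. We may therefore extend $g_t$ smoothly
from $[0,1+t]$ to $\R$ by the rule $g_t(x+1+t)=g_t(x)+H$. Its derivative
is periodic and positive on a dense set, so $g_t$ is an increasing
homeomorphism of $\R$.

All the $g_t$ solve the same equation. On $I^t_n$ only the $n$th term
varies, and the others add up to $\sum_{q_m<q_n}2^{-m^2}$, which does
not depend on $t$. Since $I^t_n=I^0_n+tq_n$, the $n$th step of $g_t$ is
a horizontal translate of the $n$th step of $g_0$:
\begin{equation}\label{e.slide}
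g_t\bigl(x+t(q_n+j)\bigr)=g_0(x)\qquad\text{for }x\in I^0_n+j,\ j\in\Z.
\end{equation}
Let $v=g_0'\circ g_0^{-1}$. By \eqref{e.slide} we have $g_t'=v\circ g_t$
on a dense set, and hence everywhere by continuity.

The function $v$ is $\frac12$-H\"older. Indeed, let $a<b$, $y=g_0(a)$
and $z=g_0(b)$. Since $v\ge0$ and $g_0'\ge0$,
\[
|v(z)-v(y)|^2\le|v(z)^2-v(y)^2|
=\Bigl|\int_a^b 2g_0''g_0'\Bigr|\le 2\|g_0''\|_\infty\,(z-y).
\]

Now take $X=\frac{\partial}{\partial x}+v(y)\frac{\partial}{\partial y}$,
and let $\F_t$ be the image of the horizontal foliation under the smooth
homeomorphism $(x,c)\mapsto(x,g_t(x+c))$. Its leaves are the graphs
$y=g_t(x+c)$, which are tangent to $X$. The leaf through the origin
reaches height $H$ exactly at $x=1+t$, so the $\F_t$ are pairwise
distinct. This proves Theorem~\ref{t.many}. \hfill$\square$

\begin{rem}
If $S'$ is proportional to $e^{-1/(x(1-x))}$ on $(0,1)$, then $X$ is
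H\"older of every exponent less than $1$. For $0<\delta<1$ we then have
$(S')^\delta|S''|\le C_\delta S'$, so on $I^0_n$
\[
(g_0')^\delta|g_0''|\le C_\delta\,2^{\,n+\delta(n-n^2)}\,g_0'.
\]
The coefficient is bounded in $n$, and integrating as above shows that
$v^{1+\delta}$ is Lipschitz.
\end{rem}

\section{The construction for Theorem~\ref{t.transverse}}
\label{s.transverse}

We identify a function with its graph. For a family $\Gamma$ of
$C^\infty$ functions from $\R$ to $\R$, put
$M_k(\Gamma)=\sup_{\gamma\in\Gamma}\|\gamma^{(k)}\|_\infty$. Call
$\Gamma$ \emph{bounded} if $M_k(\Gamma)<\infty$ for every $k\ge1$.

The first lemma reduces the problem to countably many curves. Completing
a dense family of curves to a foliation is an idea from
\cite[Remark 3.1]{BF}. The H\"older bound is Glaeser's inequality
\cite{Gl}, which is used in a similar way for the characteristics of
balance laws; see \cite{BCS}.

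\begin{lem}\label{l.complete}
A bounded family $\Gamma$ of pairwise disjoint graphs with dense union
is contained in a foliation $\F$ of $\R^2$ by graphs of $C^\infty$
functions. The slope $f(p)$ of the leaf through $p$ is a
$\frac12$-H\"older function of $p$.
\end{lem}

\begin{proof}
Let $\F$ be the set of locally uniform limits of sequences in $\Gamma$.
By the Arzel\`a--Ascoli theorem these limits are smooth, they satisfy
the same bounds $M_k=M_k(\Gamma)$, and one of them passes through each
point. Any two members of $\Gamma$ are comparable for $\le$, so the same
is true in $\F$. If $\alpha\le\beta$ are distinct members of $\F$, the
open region between them meets two graphs $\gamma_1<\gamma_2$ of
$\Gamma$. Then $\alpha\le\gamma_1<\gamma_2\le\beta$ everywhere. So $\F$
is a partition of the plane.

Let $\gamma_c\in\F$ pass through $(0,c)$. The map
$(x,c)\mapsto\gamma_c(x)$ is $M_1$-Lipschitz in $x$. In $c$ it is an
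increasing bijection of $\R$, hence continuous. Thus
$(x,c)\mapsto(x,\gamma_c(x))$ is a continuous bijection of the plane,
and it is proper, so $\F$ is a foliation.

If $w>0$ is the difference of two leaves, Taylor's formula gives
\[
0\le w(x+s)\le w(x)+sw'(x)+M_2s^2\qquad\text{for all }s\in\R,
\]
whence $w'(x)^2\le4M_2w(x)$. That is,
$|f(x,y)-f(x,z)|\le2\sqrt{M_2|y-z|}$. Two points at distance $d$ can be
joined by following a leaf over an interval of length at most $d$, and
then moving vertically by at most $(1+M_1)d$. Their slopes therefore
differ by at most $M_2d+2\sqrt{M_2(1+M_1)d}$. Since $|f|\le M_1$, the
function $f$ is $\frac12$-H\"older.
\end{proof}

\begin{prop}\label{p.curves}
There are two bounded families $\{F_n\}$ and $\{G_n\}$, each consisting
of pairwise disjoint graphs, and a dense sequence of points
$p_n=(x_n,y_n)$, such that $F_n$ and $G_n$ are tangent at $p_n$ and
$F_n(x)-G_n(x)$ has the sign of $x-x_n$ for all $x$.
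\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem~\ref{t.transverse}]
Lemma~\ref{l.complete} extends the two families to foliations $\F$ and
$\G$. Their slope functions are $\frac12$-H\"older and agree at every
$p_n$, so they are one and the same function $f$. Take
$X=(1,f)/\sqrt{1+f^2}$ and $\mathcal E=\{p_n\}$.
\end{proof}

To prove the proposition we need two more properties of the example of
Section~\ref{s.many}. First, $v$ is smooth on the intervals
$g_0(I^0_n+j)$, whose union is open and dense. Second, by
\eqref{e.slide} the continuous function $\psi=g_1^{-1}-g_0^{-1}$ equals
$q_n+j$ on $g_0(I^0_n+j)$. Hence $\psi$ is nondecreasing and $\psi(y)$
has the sign of $y$. Applying $g_1^{-1}$, we find
\begin{equation}\label{e.sign}
\sign\bigl(g_0(u+c)-g_1(u+d)\bigr)=\sign\bigl(\psi(g_0(u+c))+c-d\bigr).
\end{equation}
This is a nondecreasing function of $u$, and it equals $\sign u$ when
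$c=d=0$.

Call a pair $(\F,\G)$ of bounded partitions of the plane into graphs
\emph{admissible} if:
\begin{enumerate}
\item[(A)] on some dense open set $U$, the leaves of both solve one
equation $y'=f(x,y)$ with $f\in C^\infty(U)$;
\item[(B)] $\sign(F-G)$ is nondecreasing for all $F\in\F$ and $G\in\G$.
\end{enumerate}

\begin{lem}\label{l.insert}
Let $(\F,\G)$ be admissible, let $W$ be a nonempty open set, and let
$n\ge1$. There is an admissible pair $(\tilde\F,\tilde\G)$ such that:
\begin{enumerate}
\item every leaf of $\F$ that misses $W$ is a leaf of $\tilde\F$, and
likewise for $\G$;
\item $M_k(\tilde\F\cup\tilde\G)\le M_k(\F\cup\G)+2^{-n}$ for
$1\le k\le n$;
\item the leaves $F\in\tilde\F$ and $G\in\tilde\G$ through some point
$p=(x_0,y_0)\in W$ are tangent at $p$, and $F(x)-G(x)$ has the sign of
$x-x_0$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $p=(x_0,y_0)\in W\cap U$, and let $\phi(\cdot,s)$ be the solution
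of $y'=f(x,y)$ with $\phi(x_0,s)=y_0+s$. For a small compact interval
$J$ centered at $x_0$ and a small $\delta>0$, the map
$(x,s)\mapsto(x,\phi(x,s))$ smoothly embeds $J\times[-\delta,\delta]$ in
$W\cap U$. By uniqueness of solutions, each arc $\phi(\cdot,s)|_J$ lies
in a leaf of $\F$ and in a leaf of $\G$. Fix a smooth nondecreasing
function $\theta\colon J\to\R$ which is constant near each end of $J$
and equals $x-x_0$ near $x_0$.

For $0<\varepsilon<\delta$, let $B$ be the image of
$J\times(-\varepsilon,\varepsilon)$. For each $t\in\{0,1\}$, the arcs
\[
\alpha_{t,c}(x)=\phi\bigl(x,\ \varepsilon\tanh g_t(\theta(x)+c)\bigr),
\qquad x\in J,
\]
indexed by $c\in\R$, partition $B$. Near each end of $J$, each of them
coincides with one of the old arcs. So if we replace the arcs of $\F$ in
$B$ by the $\alpha_{0,c}$, and those of $\G$ by the $\alpha_{1,c}$, the
new arcs join smoothly to the old leaves on either side. We obtain two
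partitions $\tilde\F$ and $\tilde\G$ into smooth graphs, which satisfy
item~1.

The functions $\tanh g_t$ are bounded together with all their
derivatives. Hence, for every $k$, the arcs $\alpha_{t,c}$ are bounded
in $C^k(J)$, and as $\varepsilon\to0$ they tend in $C^k(J)$ to the old
arc $\phi(\cdot,0)$, uniformly in $c$. So the new partitions are
bounded, and item~2 holds for small $\varepsilon$.

In the interior of $B$, use the smooth coordinates $(x,z)$ given by
$y=\phi(x,\varepsilon\tanh z)$. There all the new arcs solve
$z'=\theta'(x)v(z)$, an equation which is smooth on a dense open subset
of $B$. The union of this subset with $U\setminus\overline B$ serves for
(A).

It suffices to check (B) on $J$ and on each of the two adjacent closed
half-lines. On each half-line, the two leaves in question coincide with
old leaves, and the same is true on $J$ if neither enters $B$. If
exactly one enters $B$, the sign is constant on $J$. If both do, we
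apply \eqref{e.sign} with $u=\theta(x)$.

Finally, $\alpha_{0,0}$ and $\alpha_{1,0}$ pass through $p$ and are
tangent there, because $g_t(0)=g_t'(0)=0$. By \eqref{e.sign} their
difference has the sign of $x-x_0$ near $x_0$. By (B), the leaves
containing them have this property for all $x$. This is item~3.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.curves}]
Let $W_1,W_2,\dots$ be a basis of open disks, and let $\F^0=\G^0$ be the
horizontal foliation. At step $n$, apply Lemma~\ref{l.insert} to the
pair $(\F^{n-1},\G^{n-1})$, the integer $n$, and the nonempty open set
\[
W=W_n\setminus\bigcup_{i<n}(F_i\cup G_i).
\]
Call the new pair $(\F^n,\G^n)$, and let $p_n$, $F_n$, $G_n$ be the
point and the leaves in item~3. The points $p_n\in W_n$ are dense.

By item~1, the curves $F_1,\dots,F_n$ are all leaves of $\F^n$. They are
distinct, since $p_j\notin F_i$ for $i<j$, and so they are disjoint. The
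same holds for the $G_i$. By item~2,
$M_k(\F^n\cup\G^n)\le M_k(\F^k\cup\G^k)+1$ for all $n\ge k$, so both
families are bounded.
\end{proof}

\begin{thebibliography}{BMN}

\bibitem[Be]{Be} A. Beck, \emph{Uniqueness of flow solutions of
differential equations}, in: Recent Advances in Topological Dynamics,
Lecture Notes in Math. 318, Springer, 1973, 30--50.

\bibitem[BCS]{BCS} F. Bigolin, L. Caravenna and F. Serra Cassano,
\emph{Intrinsic Lipschitz graphs in Heisenberg groups and continuous
solutions of a balance equation}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 32 (2015), 925--963.

\bibitem[BF]{BF} C. Bonatti and J. Franks, \emph{A H\"older continuous
vector field tangent to many foliations}, in: Modern Dynamical Systems
and Applications, Cambridge Univ. Press, 2004, 299--306;
arXiv:math/0303291.

\bibitem[BMN]{BMN} A. Bressan, M. Mazzola and K. T. Nguyen,
\emph{Markovian solutions to discontinuous ODEs}, arXiv:2009.05594.

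\bibitem[DL]{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary
differential equations, transport theory and Sobolev spaces}, Invent.
Math. 98 (1989), 511--547.

\bibitem[DN]{DN} S. Dorosiewicz and K. Napi\'orkowski, \emph{Vector
fields generating more than one flow}, Internat. J. Math. Math. Sci. 18
(1995), 185--196.

\bibitem[Gl]{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction
diff\'erentiable}, Ann. Inst. Fourier 13 (1963), no. 2, 203--210.

\end{thebibliography}

\end{document}
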